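\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ww}{w_{\max}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\tO}{\widetilde O}

\title{0-1 Knapsack in Nearly Quadratic Time by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the \emph{0-1 Knapsack} problem with $n$ items of weight at most $\ww$. Jin (2023) solved it deterministically in $O(n+\ww^2\log^4\ww)$ time, and Bringmann (2023) independently obtained $\tO(n+\ww^2)$. Vaughn (2026) simplified Bringmann's approach and reached $O(n+\ww^2\log^3\ww)$. All three proofs rely on long arithmetic progressions in subset sums.

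We give a short elementary proof of a slightly stronger statement:
\begin{itemize}
\item 0-1 Knapsack can be solved deterministically in $O(n+\ww^2\log\ww)$ time.
\end{itemize}
Two ingredients account for the simplification:
\begin{enumerate}
\item One double-counting argument shows that two large multisets of small integers share a subset sum. It constructs no progression and uses no theorem of additive combinatorics.
\item For every $k$, one scan of the items finds $O(k)$ weights outside of which an optimal solution differs from the greedy solution by total weight $O(\ww^2/k)$.
\end{enumerate}
What remains is the standard dynamic program, run once per weight class on a growing table. The only results we use without proof are linear-time selection and the SMAWK algorithm.
\end{abstract}

\section{Introduction}

An instance of \emph{0-1 Knapsack} consists of a capacity $t$ and $n$ items, where item $i$ has a weight $w_i$ and a profit $p_i$. All of these are positive integers. The task is to find a set of items of largest total profit among those of total weight at most $t$.

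Bellman's dynamic program \cite{Bellman} takes $O(nt)$ time. A more recent line of work measures the running time by $n$ and the largest weight $\ww$, which can be far smaller than $t$. Polak, Rohwedder, and W\k{e}grzycki \cite{PRW} obtained $O(n+\ww^3)$ from the proximity technique of Eisenbrand and Weismantel \cite{EW}. Chen, Lian, Mao, and Zhang \cite{CLMZ} improved this to $\tO(n+\ww^{12/5})$ using the dense subset sum theorems of Bringmann and Wellnitz \cite{BW}.\footnote{$\tO$ hides polylogarithmic factors. In running times, $\log x$ means $\max\{1,\log_2x\}$.} Jin \cite{Jin} then proved the bound $O(n+\ww^2\log^4\ww)$, and Bringmann \cite{Bringmann} independently proved $\tO(n+\ww^2)$. Both again rely on \cite{BW}.

The simplest proof we know of is due to Vaughn \cite{Vaughn}, and gives $O(n+\ww^2\log^3\ww)$. It streamlines Bringmann's partition of the items and replaces \cite{BW} by a four-step argument. Kneser's theorem yields an arithmetic progression of short sums; a pigeonhole argument selects a set of popular pair sums; the progression is realized by distinct items; and a second set of items is shown to hit it. This leaves a natural question.
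\begin{center}
\emph{Can the nearly quadratic bound be proved by direct counting alone?}
\end{center}

\subsection{Our contribution}

We show that it can, and the direct proof also saves logarithmic factors.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that finds an optimal solution of a 0-1 Knapsack instance in $O(n+\ww^2\log\ww)$ time.
\end{theorem}

This implies the main theorem of \cite{Jin}. The same proof covers Bounded Knapsack (Remark~\ref{rem:bounded}). The table compares the four proofs, all of which also use linear-time selection and SMAWK.

\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
 & Factor on $\ww^2$ & Additive theorem cited & Organization of the dynamic program\\
\midrule
\cite{Jin} & $\log^4\ww$ & dense subset sums & two stages, hints, color-coding\\
\cite{Bringmann} & polylogarithmic & dense subset sums & $O(\log^2\ww)$ parts\\
\cite{Vaughn} & $\log^3\ww$ & Kneser's theorem & $O(\log^2\ww)$ parts\\
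This paper & $\log\ww$ & none & $O(\log\ww)$ levels of whole classes\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Technical overview}

Write $W$ for $\ww$ rounded up to a power of two.

\paragraph{The common framework.}
As in \cite{PRW}, we compute the difference $D$ between the greedy solution and an optimal one. The dynamic programming (DP) table is indexed by the net change in weight, and a whole class of equal-weight items can be added in time linear in the table size \cite{KP,AT}. There are $O(W)$ classes and $D$ weighs $O(W^2)$, so this takes cubic time.

\paragraph{Few classes carry most of the difference.}
For each $k$ we find $O(k)$ \emph{heavy} classes outside of which $D$ weighs only $O(W^2/k)$. Processing the classes from light to heavy then costs $O(k)\cdot O(W^2/k)$ for each power of two $k$.

This plan comes from Chen et al.\ \cite{CLMZ}, and Jin \cite{Jin} extended it to all scales $k\gtrsim\sqrt{W\log W}$. The classes left below that threshold are the reason for the witness propagation machinery of \cite{Jin}, which adapts \cite{DMZ}. We continue the plan down to $k=1$. To do so we scan the items outward from the end of the greedy solution, mark at most $r=\lceil W/k^2\rceil$ items per class, and stop after $12kr$ marks. The heavy classes are those that use up their quota. The trade-off between multiplicity and number of weights appears in \cite{CLMZ,Jin,Bringmann}, and the two-case exchange argument in our analysis of the scan is the one used in \cite{CLMZ,Bringmann,Vaughn}.

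\paragraph{Counting instead of progressions.}
That exchange argument needs to know that a large set $X$ of items with few repeated weights shares a subset sum with every set $Y$ of large total weight. Suppose it does not. Choose well-separated prefix sums of $Y$ as \emph{base points}, and call an integer \emph{reachable} if it is a base point plus a subset sum of a given $U\subseteq X$. For a base point $b$ and items $x\in U$, $y\in X\setminus U$, consider the walk
\[
 b-w_y\ \longrightarrow\ b+w_x-w_y\ \longrightarrow\ b+w_x .
\]
Its start is unreachable and its end is reachable, so one of its two steps enters the reachable set. The number of entering steps for an item measures how much that item enlarges the set. Averaging over $U$ produces more reachable integers than there is room for.

Measuring the growth of a set of subset sums under translation is a classical idea of Erd\H{o}s and Heilbronn \cite{EH} and Olson \cite{Olson}. With one base point and distinct weights, our count is of the same kind as the known quadratic lower bounds on the number of subset sums of a zero-sum-free set \cite{Olson,GHHLLP}; see \cite{Liu,HZ} for recent work. We claim no novelty for that case. What the application needs is that the contributions of all the base points add up.

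\subsection{Further related works}

Quadratic time was long regarded as optimal because of reductions from $(\min,+)$-convolution \cite{CMWW,KPS}. That problem now has truly subquadratic algorithms, from which Zhou \cite{Zhou} derived a randomized $\tO(n+\ww^{1.961})$-time algorithm for Knapsack with polynomially bounded inputs. Chen, Mao, and Zhang \cite{CMZ} obtained a deterministic exponent below $2$, up to factors polynomial in the bit length. These results have a better dependence on $\ww$ than Theorem~\ref{thm:main}, but their proofs are far longer.

\subsection{Open problems}
\begin{itemize}
\item Each of our $O(\log\ww)$ levels costs $O(\ww^2)$. Is there an equally simple algorithm that runs in $O(n+\ww^2)$ time?
\item Does the counting argument extend to integer programs with several constraints?
\end{itemize}

\subsection*{Paper organization}
Section~\ref{sec:prelim} sets up the standard framework. Section~\ref{sec:algo} proves Theorem~\ref{thm:main} from one additive lemma, and Section~\ref{sec:count} proves that lemma.

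\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

Let $[n]=\{1,\dots,n\}$, and let $W$ be the least power of two with $W\ge\ww$. For a set $I$ of items we write $w(I)=\sum_{i\in I}w_i$, and similarly for other item attributes. We abbreviate $U\cup\{x\}$ and $U\setminus\{x\}$ to $U+x$ and $U-x$ when $U$ is a set of items. We work on a word RAM in which $n$ and every input number fit in $O(1)$ words. We assume $w([n])>t$, as otherwise all items can be taken.

\begin{definition}
Two sets of items $X,Y$ are \emph{sum-disjoint} if there are no non-empty $X'\subseteq X$ and $Y'\subseteq Y$ with $w(X')=w(Y')$.
\end{definition}

This property is symmetric and passes to subsets.

\subsection{Greedy solution and proximity}

Number the items by non-increasing efficiency $p_i/w_i$, breaking ties by input position. The algorithm only compares items in this order and never sorts all of them. The \emph{greedy solution} $G$ is the longest prefix of weight at most $t$. It can be found in $O(n)$ time by repeatedly splitting at the median \cite{BFPRT} and continuing in the half where the capacity is first exceeded.

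Let $L^+$ list the items outside $G$ by increasing index, and let $L^-$ list the items of $G$ by decreasing index. Thus both lists lead away from the end of $G$. Let $Z$ be the optimal solution with the lexicographically largest indicator vector, and put
\[
 D=Z\mathbin{\triangle}G,\qquad D^+=D\cap L^+,\qquad D^-=D\cap L^- .
\]
The following facts are standard \cite{EW,PRW,CLMZ}; the tie-breaking is as in \cite{Vaughn}.

\begin{lemma}[Exchange properties]\label{lem:exchange}\leavevmode
\begin{enumerate}
\item[(a)] $|w(D^+)-w(D^-)|<W$.
\item[(b)] $D^+$ and $D^-$ are sum-disjoint.
\item[(c)] Let $L\in\{L^+,L^-\}$, $X\subseteq L\setminus D$ and $Y\subseteq L\cap D$. If all of $X$ comes before all of $Y$ in $L$, then $X$ and $Y$ are sum-disjoint.
\item[(d)] $|D|<2W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each of $G$ and $Z$ omits an item that does not fit on top of it. So both weights lie in $(t-W,t]$, which gives (a).

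Suppose $I\cap Z=\varnothing$, $J\subseteq Z$, and every index in $I$ is smaller than every index in $J$. Then $I$ and $J$ are sum-disjoint. Otherwise we could swap a non-empty subset of $J$ for a subset of $I$ of equal weight, which would not decrease the profit of $Z$ and would make it lexicographically larger. Taking $(I,J)=(D^-,D^+)$ gives (b). Taking $(I,J)=(X,Y)$ for $L^+$ and $(I,J)=(Y,X)$ for $L^-$ gives (c).

For (d), start a running sum at $0$. When it is at most $0$, add the weight of an unused item of $D^+$. When it is positive, subtract the weight of an unused item of $D^-$. These steps keep it in $(-W,W]$. Once the required side is exhausted, use the remaining items in any order. The sum then moves monotonically to $w(D^+)-w(D^-)$, so by (a) it stays in $(-W,W]$. Its $|D|+1$ values are distinct by (b), and the interval contains $2W$ integers.
\end{proof}

\paragraph{Weight classes.}
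A \emph{class} consists of all items of one list that have a given weight, in list order. There are at most $2W$ classes. By (c) applied to single items, \emph{$D$ meets every class in a prefix}. By (d) we may therefore delete from the lists all but the first $2W$ items of each class. This removes no item of $D$, so Lemma~\ref{lem:exchange} remains true. From now on the lists and classes are these shortened ones. They contain at most $4W^2$ items, and bucketing by weight, selection \cite{BFPRT} and sorting produce them in $O(n+W^2\log W)$ time.

\subsection{Dynamic programming}

Give item $i$ the \emph{signed weight} and \emph{gain} $(a_i,g_i)=(w_i,p_i)$ if $i\in L^+$, and $(a_i,g_i)=(-w_i,-p_i)$ if $i\in L^-$. For $F\subseteq L^+\cup L^-$, the set $G\mathbin{\triangle}F$ has weight $w(G)+a(F)$ and profit $p(G)+g(F)$. Along every class the gains are non-increasing.

A \emph{DP table of size $R$} is an array $q$ indexed by $-R,\dots,R$ in which every entry is $-\infty$ or an integer of absolute value at most $\Pi:=p([n])$. Consider a class of $\ell$ items of signed weight $a$, and let $Q(x)$ be the total gain of its first $x$ items. To \emph{update} $q$ with this class is to replace it by
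\[
 q'[z]=\max\{\,q[z-ax]+Q(x)\ :\ 0\le x\le\ell,\ |z-ax|\le R\,\}\qquad(|z|\le R).
\]
Since $Q$ is concave, the SMAWK algorithm \cite{SMAWK} does this in linear time, as observed in \cite{KP,AT}. Appendix~\ref{app:smawk} has the details.

\begin{lemma}[Class update]\label{lem:update}
A DP table of size $R\ge W$ can be updated with a class in $O(R)$ time. A maximizing $x$ for each finite entry is found within the same time.
\end{lemma}

\section{Algorithm for 0-1 Knapsack}\label{sec:algo}

\subsection{Heavy classes and the algorithm}

The algorithm rests on the following proximity bound.

\begin{lemma}[Heavy classes]\label{lem:heavy}
For every $k\in[W]$ one can compute in $O(W^2)$ time a set $\caH_k$ of at most $24k$ classes with the following property. In each of $D^+$ and $D^-$, the items whose class is not in $\caH_k$ have total weight at most $29W^2/k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:heavy}]
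The algorithm is as follows.
\begin{enumerate}
\item Compute $G$, the two lists, and $\caH_k$ for $k=1,2,4,\dots,W/2$. Let $\caH_W$ be the set of all classes. The \emph{level} of a class is the least of these $k$ for which it belongs to $\caH_k$.
\item Start with $q[0]=0$. For $k=W,W/2,\dots,1$, pad $q$ with $-\infty$ to size $R_k=58W^2/k$, and update it with each class of level $k$.
\item Return $p(G)+\max\{q[z]:z\le t-w(G)\}$.
\end{enumerate}

\emph{Correctness.} Each class is processed once, so every finite entry $q[z]$ equals $g(F)$ for some set $F$ of processed items with $a(F)=z$. The returned value is therefore the profit of a feasible solution $G\mathbin{\triangle}F$.

At any moment of round $k$, let $D'$ be the part of $D$ in the classes processed so far. We claim that $|a(D')|\le R_k$. If $k\ge2$, these classes have level at least $k$ and so lie outside $\caH_{k/2}$. By Lemma~\ref{lem:heavy}, the positive and negative parts of $D'$ then weigh at most $58W^2/k$ each. If $k=1$, then $w(D')<2W^2$ by Lemma~\ref{lem:exchange}(d). This proves the claim.

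As $D$ meets each class in a prefix, induction over the updates now gives $q[a(D')]\ge g(D')$. At the end $D'=D$ and $a(D)\le t-w(G)$, so the returned value is at least $p(G)+g(D)=p(Z)$. Following the stored maximizers backwards recovers a solution with this value.

\emph{Time complexity.} Step 1 takes $O(n+W^2\log W)$ time. Round $k$ performs at most $24k$ updates, each in $O(W^2/k)$ time by Lemma~\ref{lem:update}. There are $1+\log_2W$ rounds, and $W<2\ww$.
\end{proof}

\begin{remark}\label{rem:bounded}
In Bounded Knapsack, each of the $n$ input records stands for a given number of identical items. Number these copies consecutively. Median splitting on the records finds $G$ in $O(n)$ time, and at most one record is divided between the two lists. The first $2W$ items of a class come from its first $2W$ records. So the shortened lists can still be built in $O(n+W^2\log W)$ time, and Theorem~\ref{thm:main} holds for this problem too.
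\end{remark}

\subsection{Finding the heavy classes}

We use one additive lemma, proved in Section~\ref{sec:count}. Versions of it with an extra logarithmic factor in the hypothesis appear in \cite{CLMZ,Bringmann,Vaughn}.

\begin{lemma}[Additive lemma]\label{lem:additive}
Let $k,r$ be positive integers with $k^2r\ge W$. Let $X,Y$ be sum-disjoint sets of items with weights in $[W]$. If $|X|\ge6kr$ and no weight occurs more than $r$ times in $X$, then $w(Y)\le4W^2/k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:heavy} assuming Lemma~\ref{lem:additive}]
Put $r=\lceil W/k^2\rceil$ and treat each list $L\in\{L^+,L^-\}$ separately. Scan $L$ from its start, and \emph{mark} an item if it is among the first $r$ items of its class. Stop when $12kr$ items are marked or the list ends. Put a class into $\caH_k$ if it has $r$ marked items. This takes $O(W^2)$ time and selects at most $12k$ classes per list.

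In a class outside $\caH_k$, every item is either marked or was never scanned. We bound the two kinds separately.

\emph{Marked items.} If $r=1$, classes outside $\caH_k$ have no marked items. If $r\ge2$, then $W/k^2>1$ and hence $r<2W/k^2$. In that case all marked items together weigh at most $12krW\le24W^2/k$.

\emph{Unscanned items.} Let $Y$ be the set of unscanned items of $D\cap L$. It remains to show $w(Y)\le5W^2/k$. We may assume $Y\ne\varnothing$, so the set $X$ of marked items has size $12kr$. No weight occurs more than $r$ times in $X$, and one of two cases holds.
\begin{itemize}
\item $|X\setminus D|\ge6kr$. By Lemma~\ref{lem:exchange}(c), $X\setminus D$ and $Y$ are sum-disjoint. Lemma~\ref{lem:additive} gives $w(Y)\le4W^2/k$.
\item $|X\cap D|\ge6kr$. By Lemma~\ref{lem:exchange}(b), $X\cap D$ and $D\setminus L$ are sum-disjoint. Lemma~\ref{lem:additive} gives $w(D\setminus L)\le4W^2/k$. By Lemma~\ref{lem:exchange}(a) and $k\le W$,
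\[
 w(Y)\le w(D\cap L)\le w(D\setminus L)+W\le5W^2/k.\qedhere
\]
\end{itemize}
\end{proof}

\section{Proof of the additive lemma}\label{sec:count}

\begin{proof}[Proof of Lemma~\ref{lem:additive}]
By discarding items, assume that $X$ has exactly $N=6kr$ items.

\emph{Base points.} Order $Y$ arbitrarily and consider the prefix sums of its weights, from $0$ to $w(Y)$. For each integer $j\ge0$ with $2jW\le w(Y)$, choose the first prefix sum that is at least $2jW$. It is smaller than $2jW+W$. The chosen numbers form a set $B$ of size $m>w(Y)/(2W)$. The distance between any two of them exceeds $W$ and is the weight of a subset of $Y$.

For $U\subseteq X$ define
\[
 S(U)=\{\,b+w(V)\ :\ b\in B,\ V\subseteq U\,\}.
\]
Sum-disjointness is used only to show that
\begin{equation}\label{eq:miss}
 b-w_y\notin S(U)\qquad\text{for all }b\in B\text{ and }y\in X\setminus U.
\end{equation}
Indeed, $b-w_y=b'+w(V)$ would make $w(V+y)=b-b'$ the weight of a non-empty subset of $Y$.

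For $y\in X\setminus U$ let
\[
 E(U,y)=\{\,s\in S(U)\ :\ s-w_y\notin S(U)\,\}=S(U)\setminus(S(U)+w_y).
\]
The set $S(U+y)$ is the union of $S(U)$ and its translate $S(U)+w_y$, and these two have the same size. Hence
\begin{equation}\label{eq:growth}
 |E(U,y)|=|S(U+y)|-|S(U)|.
\end{equation}

\emph{Double counting.} Fix $U\subseteq X$. For a triple $(b,x,y)\in B\times U\times(X\setminus U)$ put $v=b+w_x-w_y$. We charge the triple to an element of one of the sets $E(\cdot,\cdot)$.
\begin{itemize}
\item Suppose $v\notin S(U)$. Since $b+w_x\in S(U)$, we have $b+w_x\in E(U,y)$. Charge this element.
\item Suppose $v\in S(U)$. By \eqref{eq:miss}, $v-w_x=b-w_y\notin S(U-x)$. So a representation of $v$ in $S(U)$ cannot use $x$, and $v\in S(U-x)$. Thus $v\in E(U-x,x)$. Charge this element.
\end{itemize}
Base points are more than $W$ apart, so the number $b+w_x$ determines $b$ and $w_x$. An element of $E(U,y)$ is therefore charged at most $r$ times. Likewise $v-w_x=b-w_y$ determines $b$ and $w_y$, so an element of $E(U-x,x)$ is charged at most $r$ times. With \eqref{eq:growth} this gives
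\begin{equation}\label{eq:local}
 \frac mr\,|U|\,(N-|U|)\ \le\ \sum_{y\in X\setminus U}\bigl(|S(U+y)|-|S(U)|\bigr)+\sum_{x\in U}\bigl(|S(U)|-|S(U-x)|\bigr).
\end{equation}

\emph{Averaging.} Let $s_i$ be the average of $|S(U)|$ over the $i$-element subsets $U$ of $X$. Adding a uniformly random new item to a uniformly random $i$-subset gives a uniformly random $(i+1)$-subset, and similarly for removing one. So \eqref{eq:local} averages to
\[
 \frac mr\,i(N-i)\ \le\ (N-i)(s_{i+1}-s_i)+i(s_i-s_{i-1})\qquad(0\le i\le N),
\]
where a term with coefficient $0$ is omitted. Sum over $i$. On the left, $\sum_i i(N-i)=(N-1)N(N+1)/6$. On the right, each difference $s_i-s_{i-1}$ receives the coefficient $(N-i+1)+i=N+1$, so the sum telescopes to $(N+1)(s_N-s_0)$. Since $s_0\ge1$ and $S(X)\subseteq\{0,1,\dots,w(X)+w(Y)\}$, we obtain
\begin{equation}\label{eq:global}
 m\cdot\frac{N(N-1)}{6r}\ \le\ s_N-s_0\ \le\ w(X)+w(Y).
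\end{equation}

Finally, put $\rho=k^2r/W\ge1$. Then $N(N-1)/(6r)=k(6kr-1)\ge5\rho W$ and $w(X)\le6krW=6\rho W^2/k$. As $m>w(Y)/(2W)$, inequality \eqref{eq:global} yields
\[
 \tfrac52\,\rho\,w(Y)\ \le\ 6\rho W^2/k+\rho\,w(Y),
\]
that is, $w(Y)\le4W^2/k$.
\end{proof}

\appendix

\section{SMAWK algorithm}\label{app:smawk}

\begin{theorem}[\cite{SMAWK}]\label{thm:smawk}
Let $A$ be a real $u\times u'$ matrix whose entries can be evaluated in constant time, and suppose that $A[i,j]+A[i',j']\ge A[i,j']+A[i',j]$ whenever $i<i'$ and $j<j'$. Then the position of a maximum in every row can be found deterministically in $O(u+u')$ time.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:update}]
Tabulate $Q(0),\dots,Q(\ell)$, where $\ell\le2W$. Extend $Q$ to $\Z$ by $Q(x)=5\Pi x$ for $x<0$ and $Q(x)=Q(\ell)-5\Pi(x-\ell)$ for $x>\ell$. The gains are non-increasing and lie in $[-\Pi,\Pi]$, so the extension is concave.

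For each $c\in\{0,\dots,|a|-1\}$ form the matrix
\[
 A[i,j]=q[c+aj]+Q(i-j).
\]
Its rows are the $i$ with $|c+ai|\le R$. Its columns are the $j$ with $|c+aj|\le R$ and $q[c+aj]\ne-\infty$. If there are no columns, then $q'[c+ai]=-\infty$ for all rows $i$. Otherwise, concavity of $Q$ gives the hypothesis of Theorem~\ref{thm:smawk}, so we find the row maxima in $O(R/|a|)$ time.

Entries with $0\le i-j\le\ell$ are at least $-2\Pi$, and all other entries are at most $-3\Pi$. Hence $q'[c+ai]$ is the maximum of row $i$ if that maximum is at least $-2\Pi$, and is $-\infty$ otherwise. All numbers involved fit in $O(1)$ words, and the $|a|$ matrices take $O(R)$ time in total.
\end{proof}

\end{document}
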